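\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem*{corollarynn}{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Durfee-type inequalities in fixed multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal constants in three classical inequalities for isolated surface singularities in $\CC^3$ of any given multiplicity $m$. The ratio $\mu/p_g$ has lower limit $12m/(2m-1)$, the signature is less than $-(m+1)\mu/3m$, and $\mu/\tau$ is less than $6m/(4m+1)$. All three statements come from a sharp bound for the self-intersection of the canonical cycle.
\end{abstract}

\maketitle

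\section{Introduction}

Let $X=\{f=0\}\subset(\CC^3,0)$ be an isolated singularity of multiplicity $m\ge 2$. Write $\mu$, $\tau$ and $p_g$ for its Milnor number, Tjurina number and geometric genus, and $\sigma$ for the signature of its Milnor fiber. Durfee \cite{Du} conjectured that $6p_g\le\mu$ and that $\sigma\le 0$. The constant $6$ is approached by ordinary $m$-fold points as $m\to\infty$. The purpose of this note is to find the constants that replace it when $m$ is fixed.

The inequality $\sigma\le 0$ was proved by Koll\'ar and N\'emethi \cite{KN}; see also Enokizono \cite{En}, who used fibered surfaces. The inequality $6p_g\le\mu$ is recent. The introduction of \cite{LYZ} gives references to work of J.~Liu and Tang on it, and to the refinement $6p_g\le\mu-m+1$ of Z.~Liu, Yau and Zhang. In that refinement the multiplicity affects only the constant term. To our knowledge, the best coefficient of $p_g$ was known only for $m=2$, where Tomari \cite{To} proved $8p_g<\mu$. For $m=3$, Ashikaga \cite{As} proved $6p_g\le\mu-2$. Equations of the special form $x^N+g(y,z)$ were studied by N\'emethi \cite{Ne} by means of Dedekind sums.

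Let $\mu'$ and $r$ be the Milnor number and the number of branches of a general plane section of $X$ through the origin. Let $K^2\le 0$ be the self-intersection of the canonical divisor on the minimal resolution of $X$.

\begin{theoremnn}
Let $X\subset(\CC^3,0)$ be an isolated surface singularity of multiplicity $m\ge2$. Then
\begin{align}
-mK^2&\le (m-1)\mu-2\mu'+1,\label{t1}\\
12m\,p_g&\le (2m-1)\mu+(m-2)\mu'-mr+1.\label{t2}
\end{align}
Both are equalities for $x^m+y^d+z^d$ whenever $m$ divides $d$.
\end{theoremnn}

For $m=2$, (\ref{t2}) gives Tomari's inequality. For every $m$ it gives $6p_g<\mu$, because $\mu\ge(m-1)\mu'$. The optimal constants are as follows.

\begin{corollarynn}
Fix $m\ge 2$, and let $X$ range over the isolated surface singularities of multiplicity $m$ in $\CC^3$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\liminf_{p_g\to\infty}\frac{\mu}{p_g}=\frac{12m}{2m-1}$;
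\item[(b)] $\displaystyle\sigma<-\frac{m+1}{3m}\,\mu$ for every $X$;
\item[(c)] $\displaystyle\frac{\mu}{\tau}<\frac{6m}{4m+1}$ for every $X$.
\end{enumerate}
The constants in {\rm (b)} and {\rm (c)} cannot be improved for any $m$.
\end{corollarynn}

For $m=2$, part (c) is the inequality $\mu/\tau<4/3$ for plane curves. It was asked for by Dimca and Greuel \cite{DG} and proved by Almir\'on \cite{Al}. Almir\'on conjectured that $\mu/\tau<3/2$ for all isolated surface singularities in $\CC^3$, and this was proved by Ma and Zuo \cite{MZ}. Part (c) gives the sharp values between these two. We deduce it from an inequality of Wahl, as Almir\'on did. The lower limit in (a) is not in general a lower bound: $x^3+y^9+z^9$ has $\mu/p_g=64/9<36/5$.

To prove the Theorem, we view $X$ as an $m$-sheeted cover of a plane and apply the Hodge index theorem on the surface of ordered pairs of distinct sheets. This surface has degree $m-1$ over $X$, which is how the multiplicity enters. None of the earlier results on Durfee's conjectures is used.

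\section{Proof of the Theorem}

We work with small representatives of germs. Suppose that a normal surface maps properly and bimeromorphically onto a finite union of normal surface germs. A \emph{cycle} is a $\QQ$-divisor supported on the exceptional curve. For cycles we put
$$\ip{D}{D'}=-D\cdot D',\qquad \|D\|^2=\ip{D}{D},$$
using Mumford's intersection product \cite{Mu}. This form is positive definite and satisfies the projection formula. A cycle $D$ is \emph{anti-nef} if $\ip{D}{D'}\ge0$ for all effective cycles $D'$. If a holomorphic function has divisor $D+R$, where $D$ is its exceptional part, then
\begin{equation}\label{princ}
\ip{D}{D'}=R\cdot D'\quad\text{for every cycle }D'.
\end{equation}
In particular, such a $D$ is anti-nef.

The \emph{canonical cycle} of a resolution of a Gorenstein surface singularity is $-\dv(\omega)$, where $\omega$ generates the dualizing sheaf of the singularity. On the minimal resolution it is anti-nef. Its pullback to any other resolution exceeds the canonical cycle there by an effective cycle, which is contracted on the minimal resolution.

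Let $A$ be the exceptional curve of the minimal resolution of $X$, with Betti numbers $b_i(A)$. Laufer's formula \cite{La} states that
\begin{equation}\label{laufer}
12p_g=\mu-K^2+b_1(A)-b_2(A).
\end{equation}

Let $X_1\to X$ be a resolution whose exceptional curve $E=\sum E_j$ has simple normal crossings, and on which the maximal ideal becomes $\OO(-H_1)$ with $H_1=\sum h_jE_j$. Then $\|H_1\|^2=m$. Choose general linear coordinates $x,y,z$. After multiplying $f$ by a unit, we may assume that it is a Weierstrass polynomial of degree $m$ in $x$. By Bertini's theorem, the polar curve $\{f=f_x=0\}$ is reduced, and on $X_1$ we have
$$\dv(z)=H_1+C,\qquad \dv(y)=H_1+C',$$
where $E+C+C'$ is reduced with simple normal crossings and $C\cap C'=\emptyset$. The plane curve $f(x,y,0)=0$ is reduced, so no branch of the polar curve lies in $\{z=0\}$.

Fix a positive integer $q$ divisible by all the $h_j$ and by the order of $z$ on every branch of the polar curve. Put
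$$F(x,y,t)=f(x,y,t^q),\qquad Y=\{F=0\}.$$
By \cite[Ch.~II, Prop.~1.2]{Te1}, the ideal $(f,f_x,f_y)$ has colength $\mu+\mu'$. Hence
\begin{equation}\label{teissier}
\dim\CC\{x,y,t\}/(F,F_x,F_y)=q(\mu+\mu').
\end{equation}
Thus $Y$ has an isolated singularity, and it is normal. The curve $\{F=F_x=0\}$ is reduced, and $t$ is a local coordinate on each of its branches.

We resolve $Y$ by semistable reduction. Pull back $X_1$ along $z=t^q$ and normalize. Over a crossing of $E+C$, the result is a disjoint union of surfaces of the form $vw=t^k$, and elsewhere it is smooth. Its minimal resolution $S_1$ is a resolution of $Y$, with a proper map $\psi:S_1\to X_1$ of degree $q$. On $S_1$ the divisor $\dv(t)$ is reduced with normal crossings. Since $\psi$ is locally toric, it pulls back a local generator of $\Omega^2(\log(E+C))$ to a local generator of $\Omega^2(\log\dv(t))$.

A compact component of $\dv(t)$ has self-intersection equal to minus the number of points in which it meets the other components. So a $(-1)$-curve meets them in one point, and after its contraction $\dv(t)$ is still reduced with normal crossings. Contracting such curves repeatedly, we reach the minimal resolution $S$ of $Y$.

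The dualizing sheaf of $Y$ is generated by
\begin{equation}\label{omega}
\omega=\frac{dy\wedge dt}{F_x}=-\frac{dx\wedge dt}{F_y}.
\end{equation}
On $S$, let $Z=-\dv(\omega)$, and let $H$ and $L$ be the exceptional parts of $\dv(y)$ and $\dv(F_x)$. The Theorem is a consequence of the next two lemmas.

\begin{lemma}\label{l1}
\begin{enumerate}
\item[(i)] $\|Z\|^2\ge -qK^2$.
\item[(ii)] $\|H\|^2=qm$ and $\ip{Z}{H}=q(\mu'-1)$.
\item[(iii)] $b_1(A)\le\mu'-r+1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l2}
$(m-1)\,q(\mu+\mu')\ge (m-1)\ip{Z}{L}+\|L\|^2$.
\end{lemma}

Indeed, (\ref{omega}) shows that $D=L-Z$ is the exceptional part of $\dv(dy\wedge dt)$. Near a general point of an exceptional curve we have $y=t^hy_1$, where $h$ is the coefficient of that curve in $H$, and then $dy\wedge dt=t^h\,dy_1\wedge dt$. Therefore $D\ge H$. As $Z$ and $H$ are anti-nef, it follows that
$$\ip{Z}{D}\ge\ip{Z}{H},\qquad \|D\|^2\ge\|H\|^2.$$
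The two lemmas now give
\begin{align*}
(m-1)\,q(\mu+\mu')&\ge m\|Z\|^2+(m+1)\ip{Z}{D}+\|D\|^2\\
&\ge q\big(-mK^2+(m+1)(\mu'-1)+m\big),
\end{align*}
which is (\ref{t1}). Inserting (\ref{t1}), Lemma \ref{l1}(iii) and $b_2(A)\ge1$ into (\ref{laufer}), we get (\ref{t2}).

For $x^m+y^d+z^d$ with $d=km$, we have
$$\mu=(m-1)(d-1)^2,\qquad \mu'=(m-1)(d-1),\qquad r=m.$$
The geometric genus is the number of triples of positive integers $(i,j,l)$ with $ki+j+l\le d$. Hence
\begin{equation}\label{example}
p_g=\sum_{i=1}^{m-1}\binom{ik}{2}=\frac{m-1}{12m}\big((2m-1)d^2-3md\big).
\end{equation}
These values give equality in (\ref{t2}). By the way (\ref{t2}) was derived, equality then holds in (\ref{t1}) as well.

It remains to prove the lemmas. Part (i) of the first is a local form of the behavior of $K^2$ under semistable reduction, studied for fibered surfaces by Xiao and Tan \cite{Ta}.

\begin{proof}[Proof of Lemma \ref{l1}]
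Let $Z_{X_1}$ and $Z_{S_1}$ be the canonical cycles of $X_1$ and $S_1$, and put $Z'=Z_{X_1}+H_1-E$. With $\omega_X=dy\wedge dz/f_x$ we have $\psi^*(\omega_X/z)=q\,\omega/t$. As sections of the sheaves of logarithmic $2$-forms, $\omega_X/z$ has divisor $-Z'$ and $\omega/t$ has divisor $-Z_{S_1}$. Therefore
$$Z_{S_1}=\psi^*Z'.$$
Let $E_j^\circ$ be the complement in $E_j$ of the other components of $E+C$. By (\ref{princ}) and adjunction,
$$\ip{Z'}{E_j}=(K_{X_1}+E+C)\cdot E_j=-\chi(E_j^\circ).$$
The Milnor fiber of the function $z$ on $X$ is a smoothing of the plane section, so its Euler characteristic is $1-\mu'$. By A'Campo's formula \cite{AC}, this Euler characteristic equals $\sum h_j\chi(E_j^\circ)$. Thus
\begin{equation}\label{acampo}
\ip{Z'}{H_1}=\mu'-1.
\end{equation}

(i) Let $N$ be the pullback to $X_1$ of the canonical cycle of the minimal resolution of $X$. Then $\ip{Z_{X_1}}{N}=\|N\|^2=-K^2$, and $\psi^*N$ is anti-nef. The pullback $\bar Z$ of $Z$ to $S_1$ satisfies $\bar Z\ge Z_{S_1}\ge\psi^*Z_{X_1}$. Hence
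$$\ip{\bar Z}{\psi^*N}\ge q\ip{Z_{X_1}}{N}=\|\psi^*N\|^2.$$
The Cauchy--Schwarz inequality gives $\|Z\|^2\ge\|\psi^*N\|^2=-qK^2$.

(ii) We first check that no compact curve $\Gamma\subset S_1$ meeting $\psi^{-1}(C')$ is contracted in $S$. Such a curve dominates some $E_j$ with $C\cdot E_j=C'\cdot E_j>0$. By the local description over a point of $C\cap E_j$, the curve $\Gamma$ is joined to a noncompact component of $\dv(t)$ by a chain of $(-2)$-curves, possibly empty. No curve of this chain can be contracted before $\Gamma$.

Suppose that $\Gamma$ becomes a $(-1)$-curve at some stage. It then has no neighbor other than the one in the direction of this chain. By connectedness, $\Gamma$ and the chain are all the compact curves that remain. They contract to a smooth point, which is impossible since $Y$ is singular.

So $\psi^*H_1$, the exceptional part of $\dv(y)$ on $S_1$, is orthogonal to all the contracted curves. It is therefore the pullback of $H$. We obtain $\|H\|^2=q\|H_1\|^2=qm$, and by (\ref{acampo}),
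$$\ip{Z}{H}=\ip{Z_{S_1}}{\psi^*H_1}=q\ip{Z'}{H_1}=q(\mu'-1).$$

(iii) Let $E'$ be the reduced exceptional curve of $S_1$, that is, the exceptional part of $\dv(t)$. The rest of $\dv(t)$ consists of $r$ discs, each meeting $E'$ transversally in one point. So $E'\cdot E'=-r$. The norm of $t$ is $\pm z$, so $\psi_*E'=H_1$ and
$$K_{S_1}\cdot E'=\ip{\psi^*Z'}{E'}=\ip{Z'}{H_1}=\mu'-1.$$
By adjunction, the connected nodal curve $E'$ has $2p_a(E')=\mu'-r+1$. Since $\psi$ is a proper map of nonzero degree between oriented manifolds, $\psi^*$ is injective on rational cohomology. Passing to small neighborhoods of $E$, we get
$$b_1(A)=b_1(E)\le b_1(E')\le 2p_a(E'),$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
On $S$ write $\dv(F_x)=L+R$. Then $R=\sum R_j$ is reduced, and each $R_j$ is a section of $t$. So $R_j$ meets $\dv(t)$ at a smooth point $P_j$ of that divisor, and $P_j$ lies on the exceptional curve. Choose local coordinates $(s,t)$ centered at $P_j$, and let $a_j$ be the coefficient of $Z$ there. By (\ref{omega}), near $P_j$ we have
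\begin{equation}\label{local}
F_x=(\text{unit})\cdot t^{a_j}\,\frac{\partial y}{\partial s},\qquad
F_y=(\text{unit})\cdot t^{a_j}\,\frac{\partial x}{\partial s}.
\end{equation}
Let $n_j$ be the order of $\partial x/\partial s$ restricted to $R_j$. The left side of (\ref{teissier}) is the sum of the orders of $F_y$ on the $R_j$. So the $n_j$ are finite, and
\begin{equation}\label{count}
q(\mu+\mu')=Z\cdot R+\sum_j n_j=\ip{Z}{L}+\sum_j n_j.
\end{equation}

Let $W_0\subset S\times\CC$ be defined by
$$\frac{F(x',y,t)-F(x,y,t)}{x'-x}=0,$$
where $x'$ is the coordinate on $\CC$. This equation is monic of degree $m-1$ in $x'$, and its roots are distinct over a general point of $S$. Let $W$ be the normalization of $W_0$. It may be disconnected. The map $\pi:W\to S$ is finite of degree $m-1$, and $\pi^{-1}$ of the exceptional curve of $S$ is the exceptional curve of the Stein factorization of $W\to Y$.

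Put $u=x-x'$ and write $\dv(u)=U+R'$ on $W$, where $U$ is the exceptional part. The norm of $u$ is $F_x$. Hence $\pi_*U=L$ and $\pi_*R'=R$. Since $R$ is reduced, $R'=\sum R'_j$ with $R'_j$ mapping isomorphically onto $R_j$. By (\ref{princ}) and Lemma \ref{l3} below,
\begin{equation}\label{energy}
\|U\|^2=\sum_j U\cdot R'_j\le\sum_j n_j.
\end{equation}
The projection formula gives
$$\ip{U}{\pi^*L}=\|L\|^2,\qquad \|\pi^*L\|^2=(m-1)\|L\|^2.$$
By the Cauchy--Schwarz inequality on $W$, we get $\|L\|^2\le(m-1)\|U\|^2$. Together with (\ref{count}) and (\ref{energy}), this proves the lemma.
\end{proof}

\begin{lemma}\label{l3}
In the notation of the preceding proof, $U\cdot R'_j\le n_j$.
\end{lemma}

\begin{proof}
Near $P_j$ write
$$y(s,t)=y(0,t)+t^c\eta(s,t),\qquad \eta(0,t)=0,\quad \eta(s,0)\not\equiv0.$$
By (\ref{local}), $\partial\eta/\partial s$ vanishes on $R_j$, and in particular at the origin. Let $T\subset(\CC^3,0)$ be the surface defined by the holomorphic function
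$$\theta(s,s',t)=\frac{\eta(s,t)-\eta(s',t)}{s-s'}.$$
Since $\theta(0,s',0)\not\equiv0$, the projection $(s,s',t)\mapsto(s,t)$ makes $T$ finite over $(S,P_j)$. Also $\theta(s,s,0)=(\partial\eta/\partial s)(s,0)\not\equiv0$. Therefore $s-s'$ does not vanish identically on any component of $T\cap\{t=0\}$, nor on any component of $T$.

At a general point of $T$ we have $t\ne0$ and $s\ne s'$. The map $S\to Y$ is an isomorphism off $t=0$, so $(s,t)$ and $(s',t)$ are distinct points of $Y\subset\CC^3$. They have the same coordinates $y$ and $t$, hence different coordinates $x$. It follows that
$$(s,s',t)\longmapsto\big((s,t),\,x(s',t)\big)$$
is a finite, generically injective map from $T$ to $W_0$. It identifies the normalization $\tilde T$ of $T$ with a union of germs of $W$ at points over $P_j$. On $\tilde T$ we have
$$u=(s-s')\,h,\qquad h=\frac{x(s,t)-x(s',t)}{s-s'},$$
where $h$ is holomorphic. As $s-s'$ vanishes on no component of $\{t=0\}$, we have $\dv(h)\ge U$ on $\tilde T$.

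The curve $\{s=s',\ (s,t)\in R_j\}$ lies in $T$, and $u$ vanishes on it. A lift of it to $\tilde T$ is a component of $\dv(u)$ lying over $R_j$, so it is $R'_j$. The restriction of $h$ to $R'_j$ is $\partial x/\partial s$, which has order $n_j$. Local intersection numbers of distinct curves on a normal surface are nonnegative. Hence
$$U\cdot R'_j\le\dv(h)\cdot R'_j=n_j,$$
as claimed.
\end{proof}

\section{Proof of the Corollary}

We use three further known facts. First, Teissier's inequality \cite{Te2} states that
$$(\mu')^2\le(m-1)\mu.$$
Second, let $\mu_+,\mu_0,\mu_-$ be the inertia indices of the intersection form of the Milnor fiber. Then $\mu_0=b_1(A)$ and $\mu_0+\mu_+=2p_g$, see \cite{Du}, \cite{St}. Hence
$$\sigma=4p_g-b_1(A)-\mu.$$
Third, Wahl \cite[Cor.~2.9]{Wa} proved that
$$\mu-\tau\le 2p_g-b_1(A).$$

By (\ref{t2}) and Teissier's inequality,
$$12m\,p_g\le(2m-1)\mu+(m-2)\sqrt{(m-1)\mu}.$$
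So the lower limit in (a) is at least $12m/(2m-1)$. By (\ref{example}), the singularities $x^m+y^d+z^d$ with $m\mid d$ approach this value as $d\to\infty$. This proves (a).

Since $\mu'\ge1$, (\ref{t1}) gives $-K^2<(m-1)\mu/m$. Then (\ref{laufer}) gives
$$12p_g-b_1(A)<\frac{2m-1}{m}\,\mu.$$
Consequently
\begin{align*}
3\sigma&=12p_g-3b_1(A)-3\mu<-\frac{m+1}{m}\,\mu,\\
6(\mu-\tau)&\le12p_g-6b_1(A)<\frac{2m-1}{m}\,\mu.
\end{align*}
These are (b) and (c). For $x^m+y^d+z^d$ with $m\mid d$, Lemma \ref{l1}(iii) gives $b_1(A)=O(d)$. So $\sigma/\mu\to-(m+1)/3m$ by (\ref{example}), and the constant in (b) is optimal.

The optimality of the constant in (c) follows from (\ref{example}) and the next lemma. For $m=2$, examples with the same limit go back to \cite{Wa}. The proof uses the standard Clebsch--Gordan argument for the strong Lefschetz property of monomial complete intersections.

\begin{lemma}
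Let $d=km$ with $k\ge2$, and put
$$f_0=x^m+y^d+z^d,\qquad \ell=y+z,\qquad g=\ell\,(x+\ell^k)^m.$$
Then $f=f_0+g$ has an isolated singularity of multiplicity $m$, with $\mu(f)=\mu(f_0)$ and
$$\mu(f)-\tau(f)\ge 2p_g(f_0)-2md.$$
\end{lemma}

\begin{proof}
Give $x,y,z$ the weights $k,1,1$. Then $f_0$ has degree $d$ and $g$ has degree $d+1$. So $f$ is semi-quasihomogeneous and $\mu(f)=\mu(f_0)$. The multiplicity is $m$ because $g$ has order $m+1$. We have
$$g=kxf_x+yf_y+zf_z-d\cdot f.$$
Thus the ideal of initial forms of $(f,f_x,f_y,f_z)$ contains $g$ and the Jacobian ideal of $f_0$. Hence $\mu(f)-\tau(f)$ is at least the rank of multiplication by $g$ on
$$M=\CC[x,y,z]/(x^{m-1},y^{d-1},z^{d-1}).$$
This is a graded Gorenstein algebra with socle degree $2e+d$, where $e=d-k-2$. The lattice point description of the geometric genus shows that $\dim M_{\le e}=p_g(f_0)$.

Put $\lambda=x+\ell^k$. We claim that $\lambda^m$ is injective on $M_{\le e}$. By a \emph{string} for a homogeneous operator we mean a graded cyclic module over the polynomial ring in that operator. By the Clebsch--Gordan formula, $\CC[y,z]/(y^{d-1},z^{d-1})$ is a direct sum of strings for $\ell$. In each of them the lowest and highest degrees add up to $2d-4$. Each splits into strings for $\ell^k$, for which this sum differs from $2d-4$ by less than $k$.

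Now tensor with $\CC[x]/(x^{m-1})$ and apply the Clebsch--Gordan formula again. We find that $M$ is a direct sum of strings for $\lambda$ whose lowest and highest degrees $\alpha,\beta$ satisfy
$$\alpha+\beta>2e+d-k.$$
Suppose that $\lambda^m$ kills a nonzero element of degree $j$ in such a string. Then
$$j+d\ge\beta+k>2e+d-\alpha\ge2e+d-j,$$
so $j>e$. This proves the claim.

The image of $M_{\le e}$ under $\lambda^m$ lies in $M_{\le e+d}$. By Gorenstein duality, the image of $\lambda^m$ also contains $M_{\ge e+d}$, which has dimension $p_g(f_0)$. So $\lambda^m$ has rank at least $2p_g(f_0)-\dim M_{e+d}$. Both $M_{e+d}$ and the kernel of $\ell$ on $M$ have dimension at most $(m-1)(d-1)$. Therefore $g=\ell\lambda^m$ has rank at least $2p_g(f_0)-2md$.
\end{proof}

\end{document}
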